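\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lin}{\delta_{\text{lin-rem}}}
\newcommand{\pol}{\delta_{\text{poly-rem}}}
\newcommand{\dhom}{\delta_{\text{hom}}}
\newcommand{\eps}{\varepsilon}

\title{Short Proofs of the Minimum Degree Removal Lemma Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the graph removal lemma, $\eps n^2$ edge-disjoint copies of a graph $H$ in an $n$-vertex graph force $\delta n^{v(H)}$ copies of $H$ altogether. Fox and Wigderson asked how large the minimum degree must be for $\delta$ to be polynomial or linear in $\eps$. Gishboliner, Jin and Sudakov found the polynomial threshold of every odd cycle and the linear threshold of every $3$-chromatic graph, using results on property testing and on the structure of dense graphs of large odd girth. We give short, self-contained proofs of both theorems which need neither.
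\end{abstract}

\section{Introduction}

Let $H$ be a graph on $h$ vertices. The graph removal lemma, which goes back to Ruzsa and Szemer\'edi \cite{RS}, provides for each $\eps>0$ some $\delta>0$ such that any $n$-vertex graph with $\eps n^2$ edge-disjoint copies of $H$ has at least $\delta n^h$ copies of $H$. The known bounds on $1/\delta$ are of tower type \cite{Fox}, and Alon \cite{Alon} ruled out a polynomial bound for every non-bipartite $H$. Fox and Wigderson \cite{FW} discovered that a minimum degree assumption can change this completely. Write $\delta(\eps,H;\gamma)$ for the largest $\delta\in[0,1]$ for which the statement of the lemma holds, for all $n$, among graphs of minimum degree at least $\gamma n$.

\begin{definition}
For a graph $H$, define the following two parameters.
\begin{enumerate}
\item The \emph{linear removal threshold} $\lin(H)$ is the infimum of those $\gamma$ for which some $\mu>0$ satisfies $\delta(\eps,H;\gamma)\ge\mu\eps$ for all $\eps\in(0,1)$.
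\item The \emph{polynomial removal threshold} $\pol(H)$ is defined in the same way, with $\mu\eps^{1/\mu}$ in place of $\mu\eps$.
\end{enumerate}
\end{definition}

Both thresholds equal $\frac{2r-5}{2r-3}$ for the clique $K_r$, $r\ge3$ \cite{FW}. Answering questions from \cite{FW}, Gishboliner, Jin and Sudakov \cite{GJS} proved the next two theorems; see also the survey \cite{HL}. Our purpose is to give simpler proofs of them.

\begin{theorem}[\cite{GJS}]\label{thm:poly}
For all $k\ge1$ we have $\pol(C_{2k+1})=\frac1{2k+1}$.
\end{theorem}

The proof in \cite{GJS} combines a property testing theorem of Nakar and Ron \cite{NR} with the theorem of Ebsen and Schacht \cite{ES} on homomorphism thresholds. We count cycles directly. By the degree condition, each $(2k+1)$-cycle has two vertices in the neighborhood of $w$ for linearly many $w$. A neighborhood therefore often contains the ends of many edge-disjoint short odd paths, and this forces many cycles through $w$. The argument also gives an explicit bound: if the minimum degree is at least $(\frac1{2k+1}+\alpha)n$ and $n$ is large, then there are $\Omega_k((\alpha\eps)^{2k-1}n^{2k+1})$ copies of $C_{2k+1}$.

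Call an edge of $H$ \emph{critical} if deleting it lowers the chromatic number.

\begin{theorem}[\cite{GJS}]\label{thm:lin}
Every $3$-chromatic graph $H$ satisfies
\[
\lin(H)=\begin{cases}
1/2&\text{if no edge of $H$ is critical,}\\
1/3&\text{if some edge is critical and $H$ has a triangle,}\\
1/4&\text{if some edge is critical and $H$ is triangle-free.}
\end{cases}
\]
\end{theorem}

The difficult part is the upper bound $1/4$. In \cite{GJS}, Theorem~\ref{thm:poly} and an asymmetric removal lemma are used to clear the host graph of short odd cycles. A structure theorem \cite{HJ,LS} maps what is left to $C_7$, and the discarded vertices and edges are then classified against this structure. We delete nothing. Instead we compare one copy of $H$ at a time with a random sample of constant size, and a pigeonhole argument (Lemma~\ref{lem:key}) treats all three cases. In particular, our proofs of the two theorems are independent of each other.

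There is a third result in \cite{GJS}, which served there as the route to Theorem~\ref{thm:poly}. Write $H\to F$ if $H$ has a homomorphism to $F$, and let $\mathcal I_H$ consist of the inclusion-minimal graphs $F$ with $H\to F$. Thus $F$ is $\mathcal I_H$-free exactly when $H\not\to F$. The \emph{homomorphism threshold} $\dhom(\mathcal I_H)$ is the infimum of those $\gamma$ for which all $\mathcal I_H$-free graphs $\Gamma$ of minimum degree at least $\gamma\,v(\Gamma)$ are homomorphic to a single finite $\mathcal I_H$-free graph.

\begin{theorem}[\cite{GJS}]\label{thm:hom}
The inequality $\pol(H)\le\dhom(\mathcal I_H)$ holds for all graphs $H$.
\end{theorem}

We do not use this theorem, but we include a proof for completeness. Here the plan is that of \cite{GJS}, except that we prove the required testing statement rather than quote it.

Several other ingredients are borrowed. Finding, in each copy of $H$, an edge which lies in many copies is the strategy of \cite{FW} for cliques. Counting cycles through a vertex by means of paths between its neighbors comes from the asymmetric removal lemmas of Gishboliner, Shapira and Wigderson \cite{GSW} and of \cite{GJS}. The lower bounds use the constructions of \cite{FW,GJS}, the linear ones in a stripped-down form. Further sources are named where they are used. Apart from convexity, the only result we quote in the proofs is Hoeffding's inequality.

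\medskip
Section~\ref{sec:prelim} collects standard facts about sampling, and Section~\ref{sec:lower} gives the lower bounds. The polynomial upper bounds are proved in Section~\ref{sec:poly} and the linear ones in Section~\ref{sec:lin}. We end with some remarks.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ has $n$ vertices and minimum degree $\delta(G)$, and $H$ has $h$ vertices and at least one edge. Copies are labeled, so a copy of $H$ is an injective homomorphism $H\to G$.

We will count homomorphisms. An injection $\psi:T\to V(G)$, where $T\subseteq V(H)$ may be empty, has at most $\binom h2n^{h-|T|-1}$ non-injective extensions to $V(H)$. Hence:
\begin{equation}\label{eq:inj}
\text{if $n\ge h^2/\rho$, then at least half of any $\rho n^{h-|T|}$ extensions of $\psi$ are injective.}
\end{equation}
If $n<h^2/\rho$, then a single copy of $H$ already amounts to $(\rho/h^2)^hn^h$ copies. So a polynomial bound for homomorphisms implies a polynomial bound for copies.

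A \emph{sample} of size $q$ is a sequence $S=(s_1,\dots,s_q)$ of independent, uniformly random vertices of $G$. Let $G[S]$ be the graph on $[q]$ in which $ij$ is an edge when $s_is_j\in E(G)$. We speak of $i$ and $s_i$ interchangeably, so vertices of $S$ are always counted with multiplicity.

\begin{lemma}\label{lem:degree}
Let $\gamma\ge0$ and $\alpha>0$, let $\delta(G)\ge(\gamma+\alpha)n$, and fix a set $W$ of at most $h$ vertices. If $q\ge q_0(\alpha,h)$, then with probability at least $1/2$ every vertex of $S\cup W$ has more than $\gamma q$ neighbors in $S$.
\end{lemma}

\begin{proof}
For a vertex of $W$, or for $s_i$ once its value is fixed, the number of neighbors in $S$ dominates a binomial variable with parameters $q-1$ and $\gamma+\alpha$. For large $q$ we have $\gamma q\le(\gamma+\alpha/2)(q-1)$. By Hoeffding's inequality and the union bound, the failure probability is at most $(q+h)e^{-\alpha^2(q-1)/2}\le1/2$.
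\end{proof}

The next lemma is a form of the convexity argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and Erd\H{o}s \cite{Erdos}.

\begin{lemma}\label{lem:clone}
Let $T\subseteq V(H)$ and $\psi:T\to V(G)$. Suppose that, with probability at least $p>0$, the map $\psi$ extends to a homomorphism $H\to G$ sending $V(H)\setminus T$ into $S$. Then at least $(p/q^h)^{2^h}n^{h-|T|}$ homomorphisms $H\to G$ extend $\psi$.
\end{lemma}

\begin{proof}
Continue $S$ to an infinite independent sequence. For $\phi:V(H)\setminus T\to\mathbb N$, let $P(\phi)$ be the probability that extending $\psi$ by $v\mapsto s_{\phi(v)}$ gives a homomorphism. Some $\phi$ with values in $[q]$ has $P(\phi)\ge p/q^h$.

Suppose that $\phi(u)=\phi(v)=i$ with $u\ne v$. As $P(\phi)>0$, the set $\phi^{-1}(i)$ is independent in $H$. Obtain $\phi'$ from $\phi$ by giving $v$ an unused index $j$. Once all terms but $s_i,s_j$ are fixed, $\phi$ succeeds exactly when $s_i$ lies in a certain set $A$, and $\phi'$ succeeds whenever $s_i,s_j\in A$. So $P(\phi')\ge\mathbb E\,(|A|/n)^2\ge P(\phi)^2$. After at most $h$ such steps $\phi$ is injective, and then $P(\phi)n^{h-|T|}$ is the number of homomorphisms extending $\psi$.
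\end{proof}

\section{Lower bounds}\label{sec:lower}

We start with the padding construction of \cite{FW}. Let $m\ge3$ be odd, and let $G_0$ be a graph with parts $V_0,\dots,V_{m-1}$ whose edges all join cyclically consecutive parts. To \emph{pad} $G_0$, add independent sets $U_0,\dots,U_{m-1}$ of size $t$, and join $U_i$ completely to $V_i$ for all $i$ and to $U_{i+1}$ for $i\le m-2$. The result has minimum degree at least $t$.

\begin{lemma}\label{lem:pad}
Every $m$-cycle of the padded graph lies in $G_0$ and visits $V_0,\dots,V_{m-1}$ in cyclic order.
\end{lemma}

\begin{proof}
Give $V_i$ the label $i$ and $U_i$ the label $i+1$, modulo $m$. Each edge changes the label by $\pm1$. Since $m$ is odd, an $m$-cycle can be oriented so that all its steps are $+1$. Such a step from $U_i$ must go to $U_{i+1}$ if $i\le m-2$, and there is no such step from $U_{m-1}$. So the cycle avoids all the sets $U_i$.
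\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:poly}]
We pad the Behrend-type graph of \cite{RS,Alon}. Put $m=2k+1$, fix $\alpha>0$ and an integer $d$, and let $N\to\infty$. By pigeonhole there is a set $D\subseteq[N]^d$ of at least $N^{d-2}/d$ vectors of equal Euclidean length. Let each $V_i$ be a copy of $[mN]^d$. For $z\in[N]^d$ and $u\in D$, take the $m$-cycle whose vertex in $V_i$ is $z+iu$, and let $G_0$ be the union of these cycles. Each edge determines $z$ and $u$, so the cycles are edge-disjoint. Any cycle through $V_0,\dots,V_{m-1}$ in order gives an equation $u_1+\dots+u_{m-1}=(m-1)u$ in $D$. As the lengths are equal, all $u_i$ equal $u$, so the cycle is one of those chosen.

Pad $G_0$ with $t=\lceil v(G_0)/\alpha\rceil$. We get a graph on $n=\Theta(N^d)$ vertices with minimum degree at least $n/(m+\alpha)$ and with $\eps n^2$ edge-disjoint $m$-cycles, where $\eps=\Omega(N^{-2})$. By Lemma~\ref{lem:pad} it has only $O(n^2)=O(N^{-d}n^m)$ copies of $C_m$. This refutes the bound $\mu\eps^{1/\mu}$ when $d>2/\mu$. Hence $\pol(C_m)\ge1/(m+\alpha)$ for every $\alpha>0$.
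\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:lin}]
Take one copy of $H$, with color classes $V_0,V_1,V_2$ and vertex set $V$. We add $r\in\{2,3,4\}$ independent sets $U_i$ of size $t$, so that the minimum degree is at least $t$ and every copy of $H$ has at least three vertices in $V$.
\begin{itemize}
\item \emph{$r=2$, if $H$ has no critical edge.} Join $U_0\cup V$ completely to $U_1$. Every copy of $H$ must use two edges inside $V$.
\item \emph{$r=3$, if $H$ has a triangle.} Pad $H$, with $m=3$. Every triangle lies in $V$ by Lemma~\ref{lem:pad}.
\item \emph{$r=4$, for any $H$.} Join $U_0\cup V_0$ completely to $U_3$, and $U_1\cup V_1$ completely to $U_2\cup V_2$. Removing the $V_0$--$V_1$ edges leaves a bipartite graph, and so does removing the $V_0$--$V_2$ edges. So every copy of $H$ uses an edge of each kind.
\end{itemize}
Here $n=rt+h$. With $\eps=n^{-2}$, the graph has $\eps n^2=1$ copy of $H$ by construction, but only $O(n^{h-3})=o(\eps n^h)$ copies in all. Letting $t\to\infty$ gives $\lin(H)\ge1/r$.
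\end{proof}

It does not matter that $\eps$ is tied to $n$ in these examples. The counts above are valid for homomorphisms too, and the $b$-fold blow-up of $H$ contains $b^2/e(H)$ edge-disjoint copies of $H$, chosen greedily. So blowing up gives arbitrarily large examples while changing $\eps$ by only a constant factor.

\section{Polynomial removal thresholds: Proofs of Theorems~\ref{thm:poly} and~\ref{thm:hom}}\label{sec:poly}

\begin{lemma}\label{lem:paths}
Let $\ell$ be odd and $A\subseteq V(G)$. Suppose that $G$ has $\rho n^2$ edge-disjoint paths, each of odd length at most $\ell$ and with both ends in $A$. Then $G$ has at least $(\rho/\ell)^\ell n^{\ell+1}$ walks of length $\ell$ with both ends in $A$.
\end{lemma}

\begin{proof}
Put $\eta=\rho/\ell$ and $A_0=A$. For $1\le i\le\ell-1$, let $A_i$ be the set of vertices with at least $\eta n$ neighbors in $A_{i-1}$, and mark all edges joining a vertex of $A_{i-1}$ to a vertex outside $A_i$. At most $(\ell-1)\eta n^2$ edges are marked, so at least $\eta n^2$ of the paths have no marked edge.

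Stretch such a path to a walk $v_0\dots v_\ell$ with the same ends, by going back and forth along one of its edges. By induction, $v_i\in A_i$ for all $i\le\ell-1$. So each of these $\eta n^2$ paths supplies its own edge $v_{\ell-1}v_\ell$ from $A_{\ell-1}$ to $A$. Any such edge can be continued backwards through $A_{\ell-2},\dots,A_0$ in at least $(\eta n)^{\ell-1}$ ways.
\end{proof}

By Section~\ref{sec:prelim}, the following proposition gives the upper bound in Theorem~\ref{thm:poly}.

\begin{proposition}\label{prop:poly}
Let $m\ge3$ be odd and put $\ell=m-2$. If $\delta(G)\ge(\frac1m+\alpha)n$ and $G$ has $\eps n^2$ edge-disjoint $m$-cycles, then there are at least $(\alpha\eps/\ell)^\ell n^m$ homomorphisms $C_m\to G$.
\end{proposition}

\begin{proof}
The degrees on an $m$-cycle sum to at least $n+m\alpha n$, so at least $\alpha n$ vertices have two or more neighbors on it. For a vertex $w$, let $\rho_wn^2$ be the number of the given cycles on which $w$ has two or more neighbors. Then $\rho_w$ has average at least $\alpha\eps$.

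Two neighbors of $w$ cut such a cycle into an even arc and an odd arc, and the odd arc has length at most $m-2$. So Lemma~\ref{lem:paths} applies with $A=N(w)$ and $\rho=\rho_w$. Each walk that it provides closes up through $w$ to a closed walk of length $m$. By convexity, the number of homomorphisms is at least
\[
\sum_w(\rho_w/\ell)^\ell n^{m-1}\ge(\alpha\eps/\ell)^\ell n^m.\qedhere
\]
\end{proof}

The rest of this section concerns only Theorem~\ref{thm:hom}. The next lemma adapts the analysis of colorability testing by Goldreich, Goldwasser and Ron \cite{GGR} and Alon and Krivelevich \cite{AK}.

\begin{lemma}\label{lem:test}
Let $F$ have $f\ge1$ vertices, with $H\not\to F$. If $G$ has $\eps n^2$ edge-disjoint copies of $H$, then a sample $S$ of size $q$ satisfies $G[S]\to F$ with probability at most $(2f)^{2f/\eps}e^{-\eps q/4}$.
\end{lemma}

\begin{proof}
Consider lists $L(v)\subseteq V(F)$ for $v\in V(G)$, and put $|L|=\sum_v|L(v)|$. For $c\in L(v)$, let $L^{v,c}$ be obtained by intersecting the list of each neighbor of $v$ with $N_F(c)$. Call $v$ \emph{restricting} if $|L^{v,c}|\le|L|-\eps n/2$ for all $c\in L(v)$.

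For any $L$, at least $\eps n/2$ vertices are restricting. Suppose not, and give each non-restricting $v$ a color $c(v)\in L(v)$ witnessing this. Then $v$ has fewer than $\eps n/2$ non-restricting neighbors $u$ with $c(u)c(v)\notin E(F)$. Delete all such edges $uv$, and all edges at restricting vertices. Fewer than $\eps n^2$ edges are deleted, so a copy of $H$ survives. But the remaining graph is homomorphic to $F$, a contradiction.

Let $P_q(L)$ be the probability that some homomorphism $G[S]\to F$ respects the lists. We show by induction on $q$ that
\[
P_q(L)\le B_q:=(2f)^{2|L|/(\eps n)}(1-\eps/4)^q\qquad\text{for all }L.
\]
The case $q=0$ is trivial. Given $s_1=v$, the probability is at most $P_{q-1}(L)\le B_{q-1}$. If $v$ is restricting, it is at most $\sum_{c\in L(v)}P_{q-1}(L^{v,c})\le f\cdot B_{q-1}/(2f)=B_{q-1}/2$. Hence $P_q(L)\le(1-\eps/4)B_{q-1}=B_q$. Now take every list to be $V(F)$.
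\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Fix $\gamma>\dhom(\mathcal I_H)$ and $\alpha>0$, and let $F$ be the $\mathcal I_H$-free target graph for $\gamma$. Let $G$ have $\delta(G)\ge(\gamma+\alpha)n$ and $\eps n^2$ edge-disjoint copies of $H$. By Lemmas~\ref{lem:degree} and~\ref{lem:test}, for some $q=O_{H,F,\alpha}(\eps^{-2})$ we have both $\delta(G[S])>\gamma q$ and $G[S]\not\to F$ with probability at least $1/4$. In that event $H\to G[S]$, by the choice of $F$. Lemma~\ref{lem:clone} with $T=\emptyset$ gives $(4q^h)^{-2^h}n^h$ homomorphisms $H\to G$, which is a polynomial bound.
\end{proof}

\section{Linear removal thresholds: Proof of Theorem~\ref{thm:lin}}\label{sec:lin}

Fix a $3$-chromatic graph $H$. Let $g$ be the length of its shortest odd cycle, and let $\gamma\in\{\frac12,\frac13,\frac14\}$ be the value claimed in Theorem~\ref{thm:lin}. If $H$ has a critical edge, fix one and call it $xy$. We say that $S$ \emph{catches} an edge $ab$ of $G$ if some homomorphism $H\to G$ sends $x$ to $a$, $y$ to $b$, and all other vertices into $S$. The first lemma records two ways of folding $H$, both of which appear in \cite{GJS}.

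\begin{lemma}\label{lem:fold}
Suppose that $H$ has the critical edge $xy$.
\begin{itemize}
\item[(i)] $H\to C_\ell$ for every odd $\ell$ with $3\le\ell\le g$.
\item[(ii)] Let $ab\in E(G)$, and let $a\,a'z\,b'b$ be a walk with $a',z,b'\in S$. If $a'=b'$ or $g\ge5$, then $S$ catches $ab$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P,Q$ be a bipartition of $H-xy$. As $H$ is not bipartite, we may assume that $x,y\in P$.

(i) Let $d(v)\le\infty$ be the distance from $x$ to $v$ in $H-xy$. Send $v\in P$ to $\min(d(v),\ell-1)$ and $v\in Q$ to $\min(d(v),\ell-2)$. This is a homomorphism from $H-xy$ to the path $0,1,\dots,\ell-1$. It sends $x$ to $0$, and $y$ to $\ell-1$ because $d(y)\ge g-1$.

(ii) Send $x,y$ to $a,b$ and the rest of $P$ to $z$. Send $Q\cap N(x)$ to $a'$ and the rest of $Q$ to $b'$. The only edges in doubt join $y$ to $Q\cap N(x)$. Such an edge lies in a triangle, so if there is one then $a'=b'$.
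\end{proof}

The heart of the proof is the following deterministic statement.

\begin{lemma}\label{lem:key}
Let $H'$ be a copy of $H$ in $G$, and let $S$ be a sequence of $q\ge1$ vertices. Suppose that every vertex of $S\cup V(H')$ has more than $\gamma q$ neighbors in $S$. Then $H\to G[S]$, or $H$ has a critical edge and $S$ catches an edge of $H'$.
\end{lemma}

\begin{proof}
All vertices below lie in $S\cup V(H')$. Call two of them, possibly equal, \emph{close} if they have a common neighbor in $S$. By the degree condition,
\begin{equation}\label{eq:close}
\text{among any $1/\gamma$ vertices, some two are close.}
\end{equation}

If $\gamma=\frac12$, the ends of any edge of $G[S]$ are close. So $G[S]$ has a triangle and $H\to G[S]$.

From now on $H$ has a critical edge. An edge with close ends is caught: in Lemma~\ref{lem:fold}(ii), take $a'=b'$ to be a common neighbor in $S$, and $z$ to be any neighbor of $a'$ in $S$. If $\gamma=\frac13$, we are done by applying \eqref{eq:close} to a triangle of $H'$.

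So let $\gamma=\frac14$ and $g\ge5$, and let $C$ be a $g$-cycle in $H'$.

\medskip\noindent\textbf{Case 1:} \emph{$G[S]$ is bipartite.}
Let $L,R$ be its sides, with $|L|\le q/2$. Two vertices with no neighbor in $R$ are close, since each has more than $q/4$ neighbors in $L$. As $C$ is odd, it has an edge $ab$ such that either neither end or both ends have a neighbor in $R$. If neither does, then $a,b$ are close and $ab$ is caught. Otherwise, take neighbors $a',b'\in R$ of $a,b$ respectively. These have no neighbor in $R$, so they have a common neighbor $z\in S$, and $ab$ is caught by Lemma~\ref{lem:fold}(ii).

\medskip\noindent\textbf{Case 2:} \emph{$G[S]$ is not bipartite.}
Let $z_0\dots z_{\ell-1}$ be a shortest odd cycle of $G[S]$, with indices modulo $\ell$. If $\ell\le g$, then $H\to G[S]$ by Lemma~\ref{lem:fold}(i). So assume that $\ell\ge g+2\ge7$.

As in the argument of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}, two distinct vertices of this cycle can be close only if the even arc between them has length $2$. Otherwise, replacing that arc by two edges through a common neighbor gives a shorter odd closed walk. In particular, no two of $z_j,z_{j+1},z_{j+4}$ are close, since their even arcs have lengths $\ell-1$, $\ell-3$ and $4$. By \eqref{eq:close},
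\begin{equation}\label{eq:triple}
\text{for each $j$, every vertex is close to one of $z_j,z_{j+1},z_{j+4}$.}
\end{equation}
Now $z_5$ is close to neither $z_1$ nor $z_4$, so it is close to $z_0$. This forces $\ell=7$, and hence $g=5$.

Each $z_i$ lies in only three of the seven triples in \eqref{eq:triple}, so every vertex of $C$ is close to at least three of $z_0,\dots,z_6$. Since $5\cdot3>7\cdot2$, some $z_i$ is close to three vertices of the $5$-cycle $C$. Two of these three, say $a$ and $b$, are adjacent on $C$. We obtain a walk $a\,a'z_i\,b'b$ with $a',b'\in S$, so $ab$ is caught by Lemma~\ref{lem:fold}(ii).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:lin}]
Fix $\alpha>0$, and let $G$ have $\delta(G)\ge(\gamma+\alpha)n$ and $\eps n^2$ edge-disjoint copies of $H$. Take $q=q_0(\alpha,h)$ from Lemma~\ref{lem:degree} and put $\beta=(2h^2q^h)^{-2^h}$. Neither depends on $\eps$. We may assume that $n\ge h^2/\beta$, since otherwise the given copies already number at least $(\beta/h^2)^{h-2}\eps n^h$.

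Let $H'$ be one of the given copies and let $S$ be a sample of size $q$. By Lemmas~\ref{lem:degree} and~\ref{lem:key}, with probability at least $1/2$ either $H\to G[S]$ or $S$ catches an ordered edge of $H'$. These are at most $1+2e(H)\le h^2$ events, so one of them has probability at least $1/(2h^2)$. Apply Lemma~\ref{lem:clone} to this event, with $T=\emptyset$ or $T=\{x,y\}$, and then apply \eqref{eq:inj}. We find that
\begin{itemize}
\item[(a)] $G$ has at least $\beta n^h/2$ copies of $H$, or
\item[(b)] for some edge $ab$ of $H'$, at least $\beta n^{h-2}/2$ copies of $H$ send $x$ to $a$ and $y$ to $b$.
\end{itemize}
If (a) fails, then (b) holds for each of the $\eps n^2$ choices of $H'$, and the resulting edges $ab$ are distinct. Either way $G$ has at least $\beta\eps n^h/2$ copies of $H$. Hence $\lin(H)\le\gamma+\alpha$ for every $\alpha>0$.
\end{proof}

\section{Concluding remarks and open questions}

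Case 2 of Lemma~\ref{lem:key} also recovers the structure theorem that it replaces, namely that a $\{C_3,C_5\}$-free graph with $\delta(G)>n/4$ is homomorphic to $C_7$ \cite{HJ,LS}. Suppose that $G$ is not bipartite and take $S=V(G)$. As before, $\ell=7$ and each set $J(v)=\{j:v\text{ is close to }z_j\}$ has at least three elements. There is no closed walk of length $5$, so $J(v)$ has no two consecutive elements, and adjacent vertices have disjoint sets. Thus $J(v)=\{i-2,i,i+2\}$ for some $i=i(v)$, and $v\mapsto i(v)$ is a homomorphism to $C_7$.

For odd $m\ge5$ and $\frac1m<\gamma<\frac14$, the dependence of $\delta(\eps,C_m;\gamma)$ on $\eps$ is polynomial but not linear. Proposition~\ref{prop:poly} gives the exponent $m-2$ for large graphs. What is the best exponent, as a function of $\gamma$?

Finally, the deduction of Theorem~\ref{thm:lin} from Lemma~\ref{lem:key} does not use that $\chi(H)=3$. It would be interesting to find the right analogue of that lemma for graphs of larger chromatic number.

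\end{document}
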